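\documentclass[reqno]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GW}{\mathbb{G}W}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KR}{\mathbb{K}\mathrm{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
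\newcommand{\fan}{\mathfrak{F}}
\newcommand{\half}{[\tfrac12]}
\newcommand{\hH}{\widehat{H}}
\newcommand{\Mbar}{\overline{M}_{0,n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{On the Hermitian K-theory of varieties with a full exceptional collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\GW$-spectrum of $X\times S$, in all shifts and twists, for every smooth proper scheme $X$ over $\Z$ with a full exceptional collection and every quasi-compact quasi-separated scheme $S$ over $\Z\half$. It is a direct sum of copies of $\K(S)$, shifts of $\GW(S)$ and two kinds of Moore spectra, and the summands are read off from the Witt groups of $X$ over the real numbers. The collection need not be compatible with the duality. The same result holds for real varieties, and over an algebraically closed field it holds without Moore spectra. We deduce closed formulae for smooth complete toric varieties, where every type of summand occurs, and for $\Mbar$.
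\end{abstract}

\keywords{Hermitian K-theory, exceptional collections, Witt groups, toric varieties}
\subjclass[2020]{19G38, 14F08, 14M25}

\maketitle
\tableofcontents

\section{Introduction}

A full exceptional collection on a variety $X$ determines its algebraic K-theory over every base: $\K(X\times S)$ is a sum of copies of $\K(S)$, one for each member of the collection. Hermitian K-theory has had no counterpart to this formula, because the duality $\mathcal{H}om(-,\cL)$ has no reason to preserve a given collection. Grothendieck--Witt and Witt groups have instead been computed one family at a time, for instance for projective spaces \cite{Wal03,KSW21,Roh22}, Grassmannians \cite{BC12,HX23}, spinor varieties \cite{HMX21} and Lagrangian Grassmannians \cite{HX25}. Sood and Xu \cite{SX25} treat Grassmannians over a possibly singular base of characteristic zero, by ordering Kapranov's collection symmetrically and computing a mutation. Their answer is a sum of copies of $\K(S)$ and shifts of $\GW(S)$. It is natural to ask what an exceptional collection says about Hermitian K-theory in general.

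In this paper we answer that question for varieties defined over $\Z$, over $\R$, or over an algebraically closed field of characteristic not two. We need less than an exceptional collection. Say that a smooth proper scheme $X$ has \emph{decomposable diagonal} if $[\cO_\Delta]\in K_0(X\times X)$ is a sum of external products. This holds if $X$ has a full exceptional collection, and also if $X$ is stratified by open subschemes of affine spaces.

Let $\eta\colon\Sigma^{-1}\GW^{[r+1]}\to\GW^{[r]}$ be the boundary map of the Bott sequence, and write $\GW^{[r]}/m\eta$ for the cofibre of $m\eta$. Our main results are the following two theorems.

\begin{theorem}[See Theorem \ref{thm:main} and Corollary \ref{cor:GW} below]\label{thm:introA}
Let $X$ be a smooth proper scheme with decomposable diagonal over $R_0=\Z$ or $R_0=\R$, and let $\cL$ be a line bundle on $X$. The Witt groups $W^i(X_\R,\cL)$, $0\le i\le 3$, are finitely generated. Decompose them into cyclic groups, of degrees $d_\alpha$ and orders $m_\alpha$, where each $m_\alpha$ is infinite, a power of $2$, or odd. Then for every quasi-compact quasi-separated scheme $S$ over $R_0\half$, every line bundle $\cM$ on $S$ and every $r\in\Z$, there is an equivalence, natural in $(S,\cM)$,
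\[
\GW^{[r]}(X_S,\cL\boxtimes\cM)\simeq \K(S)^{\oplus a}\oplus\bigoplus_\alpha
\begin{cases}
\GW^{[r-d_\alpha]}(S,\cM) & m_\alpha=\infty,\\
\GW^{[r-d_\alpha]}(S,\cM)/m_\alpha\eta & m_\alpha \text{ a power of } 2,\\
\LL^{[r-d_\alpha]}(S,\cM)/m_\alpha & m_\alpha \text{ odd.}
\end{cases}
\]
Here $a=\frac12(\rk K_0(X)-b)-t$, where $b$ is the number of infinite $m_\alpha$ and $t$ is the number of those that are powers of $2$.
\end{theorem}

In Proposition \ref{prop:mult} we express most of these data by classical invariants. The infinite summands are counted by the twisted rational Betti numbers of $X(\R)$, the odd summands come from the $KO$-theory of $X(\R)$, and $a$ and $t$ are then determined by the action of the duality on $K_0(X)$.

\begin{theorem}[See Theorem \ref{thm:main} and Corollary \ref{cor:GW} below]\label{thm:introB}
Let $X$ be a smooth proper variety with decomposable diagonal over an algebraically closed field $k$ of characteristic not two, and let $\cL$ be a line bundle on $X$. The numbers $b_i=\dim_{\FF_2}W^i(X,\cL)$ are finite, and for every quasi-compact quasi-separated $k$-scheme $S$ we have
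\[
\GW^{[r]}(X_S,\cL\boxtimes\cM)\simeq \K(S)^{\oplus a}\oplus\bigoplus_{i=0}^3\GW^{[r-i]}(S,\cM)^{\oplus b_i},
\qquad a=\tfrac12\Big(\rk K_0(X)-\sum_i b_i\Big).
\]
\end{theorem}

Thus the shape of the answer for Grassmannians is the general one over an algebraically closed field. Over $\Z$ it occurs exactly when the real Witt groups are torsion-free. Passing to $\LL$-theory gives a universal coefficient theorem.

\begin{corollary}[See Corollary \ref{cor:L} below]
Let $X$ be a smooth proper scheme over $\Z$ with decomposable diagonal. For every field $k$ of characteristic not two,
\[
W^i(X_k,\cL)\cong \big(W^i(X_\R,\cL)\otimes W(k)\big)\oplus\Tor\big(W^{i+1}(X_\R,\cL),W(k)\big).
\]
\end{corollary}

The list of summands in Theorem \ref{thm:introA} cannot be shortened. We show this by computing the real Witt groups of toric varieties.

\begin{theorem}[See Theorem \ref{thm:toric} and Corollary \ref{cor:realise} below]
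For a smooth complete toric variety, the data $(d_\alpha,m_\alpha)$ are given explicitly by the cohomology and $KO$-theory of full subcomplexes of the fan. Every finite list of pairs $(d_\alpha,m_\alpha)$ occurs within the list of some smooth projective toric variety with a full exceptional collection.
\end{theorem}

For the moduli space $\Mbar$ of stable rational curves with the trivial twist there are no Moore summands, and we obtain a product formula for the multiplicities (Corollary \ref{cor:M0n}).

\begin{remark}
The proof regards Hermitian K-theory as a genuine $C_2$-spectrum. By the homotopy fixed point theorem of \cite{BKSO15}, an equivariant map that is an equivalence on K-theory is a $2$-adic equivalence on $\GW$-theory. It therefore suffices to realise the lattice $K_0(X)$ by equivariant cells, in a way that is also correct away from $2$. We construct the cells from real Witt classes. The main difficulty is to descend these classes from $\R$ to $\Z\half$ without increasing their orders (Proposition \ref{prop:descent}). This step uses that $X$ extends over the prime $2$, and the theorem is false for schemes defined only over $\Z\half$; see Section \ref{app:example}. We do not treat bases on which $2$ is not invertible.
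\end{remark}

\begin{remark}
The closest earlier general results concern cellular varieties. Zibrowius identified the Witt groups of complex cellular varieties with quotients of their $KO$-groups \cite{Zib11}, and related them to the Tate cohomology of $K_0$ over algebraically closed fields \cite{Zib14}. Our Lemma \ref{lem:bott} is a form of the lemma of Bousfield \cite{Bou05} that underlies this relation. Fasel and Yang \cite{FY23} split Tate Milnor--Witt motives over Euclidean fields into Tate objects and cones of multiples of $\eta$. Theorem \ref{thm:introA} has a similar form, but it concerns Hermitian K-theory, assumes no cell structure, and holds over all bases.

The comparison of Witt groups with the $KO$-theory of real points away from $2$ goes back to Brumfiel \cite{Bru84}; see also \cite{KSW16}. The cartesian square relating the K-theories of $\Z\half$, $\R$, $\FF_3$ and $\C$ was applied to Hermitian K-theory in \cite{BK05,BKO11}, and extended to cellular motivic spectra in \cite{BO22}. Our toric formula is an $\LL$-theoretic analogue of the formula for the cohomology of real toric varieties in \cite{ST12,CP17}. For the Milnor--Witt (co)homology of toric varieties and of $\Mbar$, see \cite{LP25} and \cite{Hen26}.
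\end{remark}

\paragraph{\textit{Structure of the paper}}
Section \ref{sec:prelim} collects the facts we use about diagonals and Hermitian K-theory, introduces the cells, and proves a K\"unneth formula away from $2$. Section \ref{sec:main} proves the main theorem, assuming three $2$-adic propositions. These are proved in Section \ref{sec:tate}, independently of Section \ref{sec:main}. Section \ref{sec:examples} treats toric varieties and $\Mbar$. Appendix \ref{app:compare} checks our formulae against the literature and gives the counterexample over $\Z\half$.

\section{Preliminaries}\label{sec:prelim}

All schemes are quasi-compact and quasi-separated. Throughout, $R_0$ is $\Z$, $\R$, or an algebraically closed field of characteristic not two, and $B=\Spec R_0\half$. We put $F=\R$ in the first two cases and $F=R_0$ in the third. Products of schemes are taken over $R_0$, and $X_S=X\times S$.

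\subsection{Decomposable diagonals}

\begin{definition}
A smooth proper $R_0$-scheme $X$ has \emph{decomposable diagonal} if $[\cO_\Delta]$ lies in the image of the external product $K_0(X)\otimes K_0(X)\to K_0(X\times X)$.
\end{definition}

\begin{lemma}\label{lem:criteria}
A smooth proper $R_0$-scheme $X$ has decomposable diagonal in each of the following cases.
\begin{enumerate}[(a)]
\item $\Perf(X)$ has a full exceptional collection over $R_0$.
\item $X$ has a finite filtration by closed subschemes whose successive differences $U_i$ are open subschemes of affine spaces over $R_0$.
\item $R_0$ is a field and the class of the diagonal in $\CH^*(X\times X)$ is a sum of external products.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we show that $K_0(X\times X)$ is generated by external products.

(a) If $(E_j)$ is the collection, then the subcategories $E_j\boxtimes\Perf(X)$ form a semi-orthogonal decomposition of $\Perf(X\times X)$; see \cite{Kuz11}.

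(b) The scheme $X\times X$ is filtered with strata $U_i\times U_j$. These are open in affine spaces, so $G_0(U_i\times U_j)$ is generated by the structure sheaf. By the localisation sequence, $K_0(X\times X)=G_0(X\times X)$ is generated by the classes $[\cO_{\overline U_i}]\boxtimes[\cO_{\overline U_j}]$.

(c) If $[\Delta]=\sum x_j\times y_j$, then every $z\in\CH^*(X\times X)$ equals $\sum x_j\times \mathrm{pr}_{2*}(\mathrm{pr}_1^*y_j\cdot z)$. Now use that the Chow groups surject onto the graded pieces of the codimension filtration on $K_0$.
\end{proof}

Case (c) includes the projective fine moduli spaces of sheaves on $\PP^2_\C$ \cite{ES93} and of representations of acyclic quivers \cite{KW95}.

\begin{lemma}\label{lem:kunneth}
Suppose that $X$ has decomposable diagonal. Then $\Lambda=K_0(X)$ is free of finite rank, and for every $R_0$-scheme $S$ the product map $\Lambda\otimes\K_*(S)\to\K_*(X_S)$ is an isomorphism.
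\end{lemma}

\begin{proof}
Write $[\cO_\Delta]=\sum_{j=1}^n x_j\boxtimes y_j$ and let $p\colon X_S\to S$ be the projection. Define $u\colon\K_*(X_S)\to\K_*(S)^n$ by $u(z)=(p_*(y_jz))_j$, and $v\colon\K_*(S)^n\to\K_*(X_S)$ by $v(s)=\sum x_j\,p^*s_j$. By base change and the projection formula, $vu$ is the identity and $uv$ is given by the matrix $\varepsilon=(\chi(y_ix_j))$, which has entries in $K_0(R_0)=\Z$. Taking $S=\Spec R_0$ shows that $\varepsilon$ is idempotent and that $v$ identifies $\varepsilon\Z^n$ with $\Lambda$. For general $S$, the map $v$ then identifies $\varepsilon\Z^n\otimes\K_*(S)$ with $\K_*(X_S)$.
\end{proof}

In particular, a basis of $\Lambda$ gives an equivalence of spectra $\K(S)^{\oplus\rk\Lambda}\simeq\K(X_S)$ that is natural in $S$. This equivalence is in general not compatible with the duality.

\subsection{Hermitian K-theory as a $C_2$-spectrum}

A genuine $C_2$-spectrum $E$ has an underlying \emph{Borel spectrum} $E^u$, that is, a spectrum with $C_2$-action. It also has fixed points $E^{C_2}$ and geometric fixed points $\Phi E$. There is a fibre sequence
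\begin{equation}\label{eq:isotropy}
(E^u)_{hC_2}\to E^{C_2}\to\Phi E
\end{equation}
and a natural map $\Phi E\to(E^u)^t$, where $(-)^t$ is the $C_2$-Tate construction. The functors $(-)^u$ and $\Phi$ are exact and symmetric monoidal, and together they detect equivalences. For a finite $C_2$-spectrum $C$ and a Borel spectrum $N$ we have
\begin{equation}\label{eq:finite}
(C\otimes N)^t\simeq\Phi C\otimes N^t,
\end{equation}
as one checks on the cells $\Sph$ and $C_{2+}$. We write $\sigma$ for the sign representation and $\Sph^V$ for representation spheres.

For a scheme $Y$ with a line bundle $\cL$, let $\KR(Y,\cL)$ be the non-connective real K-theory spectrum of $\Perf(Y)$, with the symmetric Poincar\'e structure given by $\mathcal{H}om(-,\cL)$. We omit $\cL$ when it is trivial. We use the following known results.

\begin{enumerate}[(H1)]
\item \cite{CDH2,CDH4,CHN24} The genuine $C_2$-spectrum $\KR(Y,\cL)$ has underlying spectrum $\K(Y)$, on which $C_2$ acts by the duality, and
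\[
\GW^{[r]}(Y,\cL)=\big(\Sph^{r-r\sigma}\otimes\KR(Y,\cL)\big)^{C_2},\qquad
\LL^{[r]}(Y,\cL)=\Sigma^r\Phi\KR(Y,\cL).
\]
The functor $\KR$ satisfies Nisnevich descent and commutes with filtered colimits of rings. It is lax symmetric monoidal, since $\K$, $\LL=\LL^{[0]}$ and the map $\LL\to\K^t$ are so by the main theorem of \cite{CDH4}. If $Y$ is a $\Z\half$-scheme with an ample family of line bundles, these are the spectra of \cite{Sch17}.

\item \cite{Sch17} If $Y$ is a regular noetherian $\Z\half$-scheme, then $\K(Y)$ is connective and $\pi_{-i}\LL(Y,\cL)$ is Balmer's Witt group $W^i(Y,\cL)$. The $4$-periodicity of these groups is multiplication by a unit $\xi\in\pi_4\LL(\Z\half)$. For a field or a regular local ring $A$ containing $\frac12$ we have $\pi_*\LL(A)=W(A)[\xi^{\pm1}]$.

\item \cite{KSW21} For every commutative $\Z\half$-algebra $A$, the map $\LL(A)\to\LL(A[x])$ is an equivalence, and $\LL(A[x^{\pm1}])$ is a free $\LL(A)$-module on the forms $\langle1\rangle$ and $\langle x\rangle$.

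\item \cite[Theorem 2.2, Corollaries 2.5 and 2.6]{BKSO15} Let $Y$ be a noetherian $\Z\half$-scheme of finite dimension with an ample family of line bundles, whose residue fields have bounded virtual $2$-cohomological dimension. Then $\LL(Y,\cL)\to\K(Y)^t$ is an equivalence modulo $2$.
\end{enumerate}

Note that (H4) applies to $S$ and to $X_S$ when $S$ is affine of finite type over $B$ or over $F$, and $X$ is smooth and proper over $R_0$. Indeed, a regular separated noetherian scheme has an ample family, and ample families pull back along affine morphisms.

\subsection{Cells}

Put $T^d=\Sph^{d\sigma-d}$. The inclusion $\Sph^0\to\Sph^\sigma$ induces a cofibre sequence
\[
\Sigma^{-1}T^{d-1}\xrightarrow{\ e\ }T^d\longrightarrow C_{2+}.
\]
Tensoring with $\KR$ and taking fixed points gives the Bott sequence
$\Sigma^{-1}\GW^{[1-d]}\xrightarrow{\eta}\GW^{[-d]}\to\K$. The map $e$ is null on underlying spectra, and it is the identity of $\Sph^{-d}$ on geometric fixed points.

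\begin{definition}
For $d\in\Z$ we define
\[
T^d(m)=\begin{cases}
T^d & m=\infty,\\
\operatorname{cofibre}\big(me\colon\Sigma^{-1}T^{d-1}\to T^d\big) & m=2^\nu,\ \nu\geq1,\\
\widetilde EC_2\otimes\Sph^{-d}/m & m>1\text{ odd.}
\end{cases}
\]
We call $T^d(m)$ a \emph{cell}, and an \emph{odd cell} in the last case.
\end{definition}

In all cases $\Phi T^d(m)=\Sph^{-d}/m$, where $\Sph/\infty$ means $\Sph$. Let $\Z(d)$ denote $\Z$ with the generator of $C_2$ acting by $(-1)^d$.

\begin{lemma}\label{lem:celllattice}
The underlying spectrum of $T^d(m)$ is a sum of copies of $\Sph$. As a $C_2$-module, $\pi_0T^d(m)^u$ is $\Z(d)$ if $m=\infty$, it is $\Z(d)\oplus\Z(d-1)$ if $m$ is a power of $2$, and it is zero if $m$ is odd.
\end{lemma}

\begin{proof}
Only the splitting in the second case needs proof. There is a map from the cofibre of $e$ to the cofibre of $me$ which is multiplication by $m$ on $T^d$ and the identity on $T^{d-1}$. So the class of $\pi_0T^d(m)^u$ in $\Ext^1_{\Z[C_2]}(\Z(d-1),\Z(d))=\Z/2$ is divisible by $m$.
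\end{proof}

\begin{lemma}\label{lem:lift}
Let $E$ be a genuine $C_2$-spectrum with $E^u$ connective, and let $x\in\pi_{-d}\Phi E$. If $m$ is finite, assume that $mx=0$. Then there is a map $f\colon T^d(m)\to E$ such that $\Phi f$ restricts to $x$ on $\Sph^{-d}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:isotropy} to $T^{-d}\otimes E$, whose homotopy orbits are connective. It shows that $[\Sigma^nT^d,E]\to\pi_{n-d}\Phi E$ is surjective for $n=0$ and bijective for $n<0$. So $x$ lifts to a map $T^d\to E$. The obstruction to extending this map over the cofibre of $me$ lies in $[\Sigma^{-1}T^{d-1},E]\cong\pi_{-d}\Phi E$, and it equals $mx$. This settles the first two cases.

Let $m$ be odd and $Y=\Sph^{-d}/m$. Then $x$ extends to a map $Y\to\Phi E$. Mapping $\widetilde EC_2\otimes Y$ into the Tate square of $E$ gives a fibre sequence
\[
\Map(\widetilde EC_2\otimes Y,E)\to\Map(Y,\Phi E)\to\Map(Y,(E^u)^t).
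\]
The last term is $(Y^\vee\otimes E^u)^t$, where $Y^\vee$ is the Spanier--Whitehead dual. It vanishes because $2$ is invertible on $Y^\vee$.
\end{proof}

\subsection{Inverting two}

Let $Y$ be a $\Z\half$-scheme and let $P\to Y$ be the complement of the zero section of $\cL$. The pullback of $\cL$ to $P$ is canonically trivial, so there is a map
\begin{equation}\label{eq:torsor}
\LL(Y)\oplus\LL(Y,\cL)\longrightarrow\LL(P).
\end{equation}
It is an equivalence by (H3) and Zariski descent.

Now let $B$ be $\Spec\Z\half$ or $\Spec\R$. A presheaf of spectra $E$ on smooth $B$-schemes is \emph{$\rho$-local} if, for every $Y$, evaluation at $-1$ induces an equivalence from the fibre of the evaluation map $E(Y\times\mathbb G_m)\to E(Y)$ at $1$ to $E(Y)$.

\begin{theorem}[{\cite[Sections 9 and 10]{Bac18}}]\label{thm:bachmann}
The functor $E\mapsto E(B)$ is an equivalence from $\mathbb A^1$-invariant $\rho$-local Nisnevich sheaves of spectra on smooth $B$-schemes to spectra. If $B=\Spec\R$, then $E(Y)\simeq\Map(Y(\R)_+,E(B))$, naturally in $Y$.
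\end{theorem}

Bachmann identifies $\mathrm{SH}(B)[\rho^{-1}]$ with sheaves of spectra on the real spectrum of $B$, which here is a point. This gives the form stated above, because $\mathbb G_m$ is already invertible once $\rho\colon S^0\to\mathbb G_m$ is inverted.

\begin{proposition}\label{prop:odd}
Let $Y$ be a smooth separated $B$-scheme and $\cL$ a line bundle on $Y$.
\begin{enumerate}[(a)]
\item For every $B$-scheme $S$, the map $\LL(Y,\cL)\otimes_{\LL(B)}\LL(S)\to\LL(Y_S,\cL)$ is an equivalence after inverting $2$.
\item The maps $\LL(B)\to\LL(\R)$ and $\LL(Y,\cL)\to\LL(Y_\R,\cL)$ are equivalences after inverting $2$.
\item $W^i(Y_\R,\cL)\half\cong\widetilde{KO}{}^{\,i+1}(\Th\cL(\R))\half$, where $\Th\cL(\R)$ is the Thom space of the real line bundle $\cL(\R)$ on $Y(\R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:torsor} we may assume that $\cL$ is trivial. The presheaf $E_S\colon Y\mapsto\LL(Y_S)\half$ is an $\mathbb A^1$-invariant Nisnevich sheaf by (H1) and (H3). By (H3), the fibre of evaluation at $1$ is $E_S(Y)\cdot(\langle x\rangle-1)$. Evaluation at $-1$ sends $\langle x\rangle-1$ to $-2$, so $E_S$ is $\rho$-local. These properties are preserved by exact functors, so the presheaf $Y\mapsto E_B(Y)\otimes_{\LL(B)}\LL(S)$ has them too. Its map to $E_S$ is an equivalence at $Y=B$, and hence everywhere by Theorem \ref{thm:bachmann}.

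(b) The map $W(\Q)\to W(\R)$ is an isomorphism after inverting $2$, and $4W(\FF_p)=0$. The first claim follows from the localisation sequence for $\Z\half$, and the second then follows from (a).

(c) By \eqref{eq:torsor}, $\LL(Y_\R,\cL)$ is the cofibre of $\LL(Y_\R)\to\LL(P_\R)$. By Theorem \ref{thm:bachmann} this becomes $\Sigma\Map(\Th\cL(\R),\LL(\R)\half)$ after inverting $2$. Finally, $\LL(\R)\half\simeq KO\half$; see \cite{LN18}.
\end{proof}

\section{$\GW$-spectrum of varieties with decomposable diagonal}\label{sec:main}

In this section and the next, $X$ is a smooth proper $R_0$-scheme with decomposable diagonal and $\cL$ is a line bundle on $X$. We let $C_2$ act on $\Lambda=K_0(X)$ by $[E]\mapsto[\mathcal{H}om(E,\cL)]$. By Lemma \ref{lem:kunneth}, $\Lambda=K_0(X_B)=K_0(X_F)$. We write $\hH^*$ for the Tate cohomology of $C_2$.

The groups $W^i(X_F,\cL)$ are finitely generated by Proposition \ref{prop:finite} below. We attach to $(X,\cL)$ a finite list of pairs $(d_\alpha,m_\alpha)$ with $0\le d_\alpha\le3$, together with classes $x_\alpha\in W^{d_\alpha}(X_F,\cL)$.
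\begin{itemize}
\item If $F=\R$, decompose the Witt groups as in Theorem \ref{thm:introA}, and let $x_\alpha$ generate the summand of degree $d_\alpha$ and order $m_\alpha$.
\item If $F$ is algebraically closed, let the $x_\alpha$ be a homogeneous basis of $\bigoplus_{i=0}^3W^i(X,\cL)$ over $W(F)=\FF_2$, and put $m_\alpha=\infty$.
\end{itemize}

\begin{theorem}\label{thm:main}
There are an integer $a\ge0$ and a map of genuine $C_2$-spectra
\[
f\colon C=(C_{2+})^{\oplus a}\oplus\bigoplus_\alpha T^{d_\alpha}(m_\alpha)\longrightarrow\KR(X_B,\cL)
\]
that induces an isomorphism $\pi_0C^u\cong\Lambda$ and has the following property. For every $B$-scheme $S$ and every line bundle $\cM$ on $S$, the composite
\[
\theta_S\colon C\otimes\KR(S,\cM)\xrightarrow{f\otimes1}\KR(X_B,\cL)\otimes\KR(S,\cM)\longrightarrow\KR(X_S,\cL\boxtimes\cM)
\]
is an equivalence.
\end{theorem}

\begin{proof}
\emph{Step 1: cells from Witt classes.}
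If $R_0=\Z$, then by Proposition \ref{prop:descent} each $x_\alpha$ lifts to a class of the same order in $W^{d_\alpha}(X_B,\cL)$. In the other cases $B=\Spec F$ and there is nothing to lift. Since $\K(X_B)$ is connective, Lemma \ref{lem:lift} gives maps
\[
T^{d_\alpha}(m_\alpha)\to\KR(X_B,\cL)
\]
representing these classes. Let $C_1$ be the sum of the odd cells and $C_0$ the sum of the other cells, and call the resulting maps $f_1$ and $f_0$.

We have $\pi_*\LL(F)=W(F)[\xi^{\pm1}]$, and $W(\R)=\Z$ is torsion-free. So the homotopy of $\Sph^{-d_\alpha}/m_\alpha\otimes\LL(F)$ is a cyclic $\pi_*\LL(F)$-module, generated by the bottom cell, and it maps isomorphically onto the summand generated by $x_\alpha$. Hence
\begin{equation}\label{eq:overF}
\Phi(C_0\oplus C_1)\otimes\LL(F)\longrightarrow\LL(X_F,\cL)
\end{equation}
is an equivalence. As $\Phi C_1$ vanishes modulo $2$, Proposition \ref{prop:detect} applies to $f_0$. It shows that the map $g\colon\Lambda_0=\pi_0C_0^u\to\Lambda$ induced by $f_0$ is an isomorphism on Tate cohomology.

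\emph{Step 2: a correction by hyperbolic classes.}
Every $C_2$-lattice is a sum of copies of $\Z$, $\Z(1)$ and $\Z[C_2]$. Write
\[
\Lambda=\Lambda'\oplus\Z[C_2]^{a},\qquad\Lambda'=\Z^p\oplus\Z(1)^q.
\]
Then $p=\dim\hH^0(\Lambda)$ and $q=\dim\hH^1(\Lambda)$. By Lemma \ref{lem:celllattice}, $\Lambda_0$ is a sum of copies of $\Z$ and $\Z(1)$. By Step 1 it is therefore isomorphic to $\Lambda'$. The reduction maps $GL_n(\Z)\to GL_n(\FF_2)$ are surjective, so there is an equivariant isomorphism $g'\colon\Lambda_0\to\Lambda'$ that induces the same maps as $g$ on $\hH^0$ and $\hH^1$.

Treating the summands $\Z$ and $\Z(1)$ of $\Lambda_0$ separately, we see that
\[
\hH^0\big(\Hom(\Lambda_0,\Lambda)\big)\cong\Hom\big(\hH^0(\Lambda_0),\hH^0(\Lambda)\big)\oplus\Hom\big(\hH^1(\Lambda_0),\hH^1(\Lambda)\big).
\]
Hence $g'-g=h+\tau h\tau^{-1}$ for some additive map $h\colon\Lambda_0\to\Lambda$, where $\tau$ generates $C_2$. As $C_0^u$ is a sum of copies of $\Sph$, we can realise $h$ by a map of spectra $C_0^u\to\K(X_B)$. The composite
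\[
C_0\longrightarrow C_{2+}\otimes C_0\longrightarrow\KR(X_B,\cL)
\]
of the transfer with the adjoint of this map induces $h+\tau h\tau^{-1}$ on $\pi_0$ of underlying spectra. It is zero on geometric fixed points. Adding it to $f_0$ therefore replaces $g$ by $g'$ and leaves \eqref{eq:overF} unchanged.

Finally, map $a$ copies of $C_{2+}$ to generators of the summand $\Z[C_2]^a$. Together with $f_1$ and the corrected $f_0$, this defines $f$. By construction $\pi_0C^u\to\Lambda$ is an isomorphism and $\Phi\theta_F$ is an equivalence.

\emph{Step 3: an arbitrary base.}
Both sides of $\theta_S$ satisfy Zariski descent in $S$ and commute with filtered colimits of rings. So we may assume that $S$ is affine of finite type over $B$ and that $\cM$ is trivial. The map $\theta_S^u$ is an equivalence by Lemma \ref{lem:kunneth}. It remains to show that $\Phi\theta_S$ is an equivalence modulo $2$ and after inverting $2$.

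Consider the commutative square
\[
\begin{tikzcd}
\Phi C\otimes\LL(S)\arrow[r,"\Phi\theta_S"]\arrow[d]&\LL(X_S,\cL)\arrow[d]\\
(C^u\otimes\K(S))^t\arrow[r,"\simeq"]&\K(X_S)^t .
\end{tikzcd}
\]
The right vertical map is an equivalence modulo $2$ by (H4). So is the left one: for the odd cells both terms vanish modulo $2$, and for the other summands of $C$, which are finite, we use \eqref{eq:finite} and (H4). Hence $\Phi\theta_S$ is an equivalence modulo $2$.

If $F$ is algebraically closed, then $2=0$ in $\pi_0\LL(F)$, and both sides of $\Phi\theta_S$ vanish after inverting $2$. Suppose that $F=\R$. By Proposition \ref{prop:odd}(b), the map $\Phi\theta_B\half$ is identified with the equivalence $\Phi\theta_\R\half$. By Proposition \ref{prop:odd}(a), the map $\Phi\theta_S\half$ is obtained from $\Phi\theta_B\half$ by applying $-\otimes_{\LL(B)}\LL(S)$. So it is an equivalence.
\end{proof}

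\begin{corollary}\label{cor:GW}
Theorems \ref{thm:introA} and \ref{thm:introB} hold.
\end{corollary}

\begin{proof}
Tensor $\theta_S$ with $\Sph^{r-r\sigma}$ and take fixed points. The summand $C_{2+}$ contributes $\K(S)$. The three kinds of cell contribute $\GW^{[r-d]}(S,\cM)$, $\GW^{[r-d]}(S,\cM)/m\eta$ and $\LL^{[r-d]}(S,\cM)/m$. Comparing ranks in $\pi_0C^u\cong\Lambda$ gives the value of $a$.
\end{proof}

The same equivalence also computes $\LL$-theory.

\begin{corollary}\label{cor:L}
We have
\[
\LL^{[r]}(X_S,\cL\boxtimes\cM)\simeq\bigoplus_\alpha\LL^{[r-d_\alpha]}(S,\cM)/m_\alpha .
\]
If $F=\R$ and $A$ is a field or a regular local ring over $B$, then
\[
W^i(X_A,\cL)\cong\big(W^i(X_\R,\cL)\otimes W(A)\big)\oplus\Tor\big(W^{i+1}(X_\R,\cL),W(A)\big).
\]
\end{corollary}

\begin{proof}
The first statement is the equivalence $\Phi\theta_S$. For finite $m$, the homotopy of $\LL(A)/m$ is $W(A)/m$ in degrees $0$ modulo $4$, the $m$-torsion of $W(A)$ in degrees $1$ modulo $4$, and zero otherwise. This gives the second statement.
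\end{proof}

Let $b_i$ be the number of $\alpha$ with $(d_\alpha,m_\alpha)=(i,\infty)$, and let $t$ be the number of $\alpha$ for which $m_\alpha$ is a power of $2$.

\begin{proposition}\label{prop:mult}
The integer $a$ is the number of summands $\Z[C_2]$ of the lattice $\Lambda$, and
\[
\dim\hH^0(\Lambda)=b_0+b_2+t,\qquad\dim\hH^1(\Lambda)=b_1+b_3+t.
\]
If $F=\R$, then
\[
b_i=\sum_{p\equiv i\ (\mathrm{mod}\ 4)}\dim H^p(X(\R);\Q_\cL),
\]
where $\Q_\cL$ is the orientation local system of $\cL(\R)$. Moreover, the odd torsion of $W^i(X_\R,\cL)$ is the torsion subgroup of $\widetilde{KO}{}^{\,i+1}(\Th\cL(\R))\half$.
\end{proposition}

\begin{proof}
The first sentence follows from $\Lambda\cong\pi_0C^u$ and Lemma \ref{lem:celllattice}. The rest follows from Proposition \ref{prop:odd}(c), the Pontryagin character and the Thom isomorphism.
\end{proof}

\begin{remark}
Properness of $X$ enters the proof only through Lemma \ref{lem:kunneth}. If $X$ is a smooth separated $R_0$-scheme that is paved by affine spaces, the conclusion of that lemma holds for all regular noetherian $S$. Theorem \ref{thm:main} then holds for $X$ and all regular $S$ of finite type over $B$, with the same proof.
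\end{remark}

\section{Computation of the Tate spectra}\label{sec:tate}

We now prove Propositions \ref{prop:finite}, \ref{prop:detect} and \ref{prop:descent}. For a regular noetherian $R_0$-algebra $R$, put
\[
A_R=\K(R)^\wedge_2,\qquad N_R=\K(X_R)^\wedge_2.
\]
These are Borel spectra, functorially in $R$, with $C_2$ acting by the dualities with values in $\cO$ and in $\cL$. Moreover, $A_R$ is a commutative algebra and $N_R$ is an $A_R$-module. We call a Borel $A_R$-module \emph{pure} if its underlying module is free on finitely many generators of degree zero. By Lemma \ref{lem:kunneth}, $N_R$ is pure.

For a connective Borel spectrum $E$, the spectrum $E^t$ is $2$-complete and agrees with $(E^\wedge_2)^t$ \cite[Lemma I.2.9]{NS18}. So (H4) gives
\begin{equation}\label{eq:hlp}
\LL(X_R,\cL)^\wedge_2\simeq N_R^t,\qquad\LL(R)^\wedge_2\simeq A_R^t
\end{equation}
when $R$ is $\Z\half$, $\R$ or an algebraically closed field of characteristic not two.

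We use the following classical facts about K-theory. They are statements about underlying spectra.

\begin{theorem}\label{thm:Kfacts}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{(Suslin \cite{Sus83,Sus84})} If $k$ is algebraically closed of characteristic not two, then $\pi_*A_k=\Z_2[\beta]$ with $|\beta|=2$. The ring map $A_\R\to A_\C$ is the $2$-completion of the complexification map $ko\to ku$.
\item \textup{(\cite{RW00}; see \cite[Theorem A.1]{BKO11} and \cite{BO22})} There is an embedding $\iota\colon\Z_3\to\C$ for which the square
\[
\begin{tikzcd}
A_{\Z[1/2]}\arrow[r]\arrow[d]&A_\R\arrow[d]\\
A_{\Z_3}\arrow[r,"\iota"]&A_\C
\end{tikzcd}
\]
is cartesian.
\item \textup{(Quillen \cite{Qui72}, Gabber \cite{Gab92}, Suslin \cite{Sus84})} Extend $\iota$ to $\overline\Q_3$, and let $\varphi$ be an automorphism of $\C$ that extends a Frobenius element of $\mathrm{Gal}(\overline\Q_3/\Q_3)$. Then $\varphi-1$ identifies the cofibre of $A_{\Z_3}\to A_\C$ with $\tau_{\ge2}A_\C$.
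\item \textup{(Quillen \cite{Qui72,Qui73})} The cofibre of $A_\Z\to A_{\Z[1/2]}$ is $\Sigma A_{\FF_2}\simeq\Sigma H\Z_2$. On $\pi_1$, the map from $A_{\Z[1/2]}$ to this cofibre is the $2$-adic valuation.
\end{enumerate}
\end{theorem}

Part (c) is the usual combination of two facts. Rigidity identifies $A_{\Z_3}\to A_\C$ with $A_{\FF_3}\to A_{\overline\FF_3}$, compatibly with Frobenius. For $n\ge1$, the map $\varphi-1$ on $K_n(\overline\FF_3)$ is surjective with kernel $K_n(\FF_3)$.

\begin{lemma}\label{lem:bott}
Let $k$ be algebraically closed of characteristic not two, and let $N$ be a pure $A_k$-module. There is a cofibre sequence of Borel spectra
\[
\Sph^{1+\sigma}\otimes N\longrightarrow N\longrightarrow H\pi_0N,
\]
natural in $N$, which induces short exact sequences
\[
0\to\pi_nN^t\to\hH^{-n}(\pi_0N)\to\pi_{n-2}N^t\to0.
\]
\end{lemma}

\begin{proof}
Consider the Bott sequence $\GW^{[1]}(k)\to\K(k)\to\GW^{[2]}(k)$. We have $\pi_1\GW^{[2]}(k)=K_1Sp(k)=0$. The group $\pi_2\GW^{[2]}(k)=K_2Sp(k)$ equals $K_2(k)$ by Matsumoto's theorem \cite{Mat69}, as every element of $k$ is a square. In particular it is divisible. Hence $\pi_2\big(\GW^{[2]}(k)^\wedge_2\big)=0$, and $\beta$ lifts to $\pi_2\big(\GW^{[1]}(k)^\wedge_2\big)$. This lift gives a map of Borel spectra $\tilde\beta\colon\Sph^{1+\sigma}\to A_k$ with underlying class $\beta$.

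Since $N$ is pure, the cofibre of multiplication by $\tilde\beta$ on $N$ is $H\pi_0N$. By \eqref{eq:finite}, this multiplication induces a map $\Sigma N^t\to N^t$ on Tate constructions, namely multiplication by the image of $\tilde\beta$ in $\pi_1A_k^t$. By \eqref{eq:hlp} and (H2) that group is $\pi_1\big(\LL(k)^\wedge_2\big)=0$. So the long exact sequence breaks up as stated.
\end{proof}

\begin{lemma}\label{lem:wood}
For every Borel $A_\R$-module $N$ there is an equivalence $(A_\C\otimes_{A_\R}N)^t\simeq N^t/2$, natural in $N$.
\end{lemma}

\begin{proof}
The Hopf map $\C^2\smallsetminus0\to\C\PP^1$, with complex conjugation acting, stabilises to a map $\tilde\eta\colon\Sph^\sigma\to\Sph$. Its underlying map is the topological Hopf map, and it has degree $\pm2$ on geometric fixed points. Let $Q$ be its cofibre, so that $\Phi Q=\Sph/2$. By \eqref{eq:finite}, it suffices to construct an equivalence $Q\otimes A_\R\simeq A_\C$ of Borel $A_\R$-modules.

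The obstruction to extending the unit $\Sph\to\KR(\C)^\wedge_2$ over $Q$ lies in $\pi_1\big(\GW^{[1]}(\C)^\wedge_2\big)$. This group vanishes by the Bott sequence $\GW^{[0]}\to\K\to\GW^{[1]}$. Indeed, $\pi_1A_\C=0$, and $\pi_0\big(\GW^{[0]}(\C)^\wedge_2\big)\to\pi_0A_\C$ is an isomorphism because $GW_0(\C)=\Z$ and $W^1(\C)=0$. An extension of the unit gives a map of Borel $A_\R$-modules $w\colon Q\otimes A_\R\to A_\C$.

It remains to check that $w$ is an equivalence on underlying spectra. We omit $2$-completions from the notation. By Wood's theorem, $Q^u\otimes ko\simeq ku$. Under this equivalence the bottom cell gives the complexification $c\colon ko\to ku$, and the projection $ku\to\Sigma^2ko$ to the top cell sends $\beta y$ to $\pm r(y)$, where $r$ is realification. The $ko$-linear map $w$ extends $c$, so it differs from the identity of $ku$ by a map that factors through the top cell. Thus $w$ is the identity on $\pi_0$, and $w(\beta y)=\beta y+z\beta\,cr(y)$ for some $z\in\Z_2$. Since $cr$ acts on $\pi_{2j}ku$ as multiplication by $1+(-1)^j$, the map $w$ is multiplication by a $2$-adic unit in every degree.
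\end{proof}

By Lemma \ref{lem:kunneth} we have $A_\C\otimes_{A_\R}N_\R\simeq N_\C$. So if $F=\R$, Lemma \ref{lem:wood} and \eqref{eq:hlp} give
\begin{equation}\label{eq:mod2}
\LL(X_\R,\cL)/2\simeq N_\C^t.
\end{equation}

\begin{proposition}\label{prop:finite}
The groups $W^i(X_F,\cL)$ are finitely generated.
\end{proposition}

\begin{proof}
If $F$ is algebraically closed, these groups are killed by $2$. So $\LL(X,\cL)$ is $2$-complete and equals $N_F^t$, whose homotopy groups are finite by Lemma \ref{lem:bott}.

Let $F=\R$ and $G=W^i(X_\R,\cL)$. By \eqref{eq:mod2} and Lemma \ref{lem:bott}, $G/2G$ is finite, and hence so is $G/2^nG$ for every $n$. It therefore suffices to show that $2^nG$ is finitely generated for some $n$. The class $\mathcal C$ of abelian groups with this property is closed under subgroups, quotients and extensions.

By \eqref{eq:torsor}, $G$ is a summand of $W^i(P)$ for a smooth real variety $P$. Let $\mathbf W$ be the Zariski sheaf of Witt rings on $P$ and $\mathbf I$ its fundamental ideal. Jacobson \cite{Jac17} proved that $H^p(P,\mathbf I^j)\cong H^p(P(\R);\Z)$ for $j>\dim P$, and this group is finitely generated. The sheaf $\mathbf W/\mathbf I^j$ is killed by $2^j$, so $H^p(P,\mathbf W)\in\mathcal C$. By (H2), the Zariski descent spectral sequence for $\LL$ gives a finite filtration of $W^i(P)$ by subquotients of these groups. Hence $G\in\mathcal C$.
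\end{proof}

\begin{proposition}\label{prop:detect}
Let $C_0$ be a finite sum of cells, none of them odd, and let $f_0\colon C_0\to\KR(X_F,\cL)$ be a map. Suppose that $\Phi C_0\otimes\LL(F)\to\LL(X_F,\cL)$ is an equivalence modulo $2$. Then $\pi_0C_0^u\to\Lambda$ is an isomorphism on Tate cohomology.
\end{proposition}

\begin{proof}
The map $f_0$ induces a map of pure $A_F$-modules $C_0\otimes A_F\to N_F$. By \eqref{eq:finite} and \eqref{eq:hlp} it is an equivalence on Tate constructions. If $F=\R$, Lemma \ref{lem:wood} shows that the same is true of $C_0\otimes A_\C\to N_\C$. In either case, Lemma \ref{lem:bott} and the five lemma show that $\pi_0C_0^u\otimes\Z_2\to\Lambda\otimes\Z_2$ is an isomorphism on Tate cohomology. Tensoring with $\Z_2$ does not change the Tate cohomology of a lattice.
\end{proof}

We come to the step that uses a model of $X$ over $\Z$.

\begin{proposition}\label{prop:descent}
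If $R_0=\Z$, then the restriction map $W^i(X_{\Z[1/2]},\cL)\to W^i(X_\R,\cL)$ is split surjective.
\end{proposition}

\begin{proof}
Define Borel spectra
\[
J=\fib\big(N_{\Z[1/2]}\to N_\R\big),\qquad D=\operatorname{cofibre}\big(N_\Z\to N_{\Z[1/2]}\big).
\]
By Lemma \ref{lem:kunneth}, the underlying functor of $R\mapsto N_R$ is a finite sum of copies of $R\mapsto A_R$. So the statements of Theorem \ref{thm:Kfacts}(b)--(d) carry over to $N$, with homotopy groups tensored by $\Lambda$. The maps in these statements are induced by ring homomorphisms, and the null-homotopy of $(\varphi-1)\iota$ is induced by the equality $\varphi\iota=\iota$. They are therefore all $C_2$-equivariant. Parts (b) and (c) and Lemma \ref{lem:bott} now give equivalences of Borel spectra
\[
J\simeq\fib\big(N_{\Z_3}\to N_\C\big)\simeq\Sigma^{-1}\tau_{\ge2}N_\C\simeq\Sph^\sigma\otimes N_\C.
\]
Thus $J$ is $1$-connective, and the truncation $J\to\tau_{\le1}J$ is obtained by tensoring $N_\C\to H\pi_0N_\C$ with $\Sph^\sigma$. By \eqref{eq:finite} and Lemma \ref{lem:bott},
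\begin{equation}\label{eq:inj}
\pi_*J^t\longrightarrow\pi_*(\tau_{\le1}J)^t\quad\text{is injective.}
\end{equation}

By part (d), the homotopy of $D$ is concentrated in degree $1$. We claim that the composite $J\to N_{\Z[1/2]}\to D$ is an isomorphism on $\pi_1$. This concerns only underlying spectra, so we may assume that $X=\Spec\Z$. Then
\[
\pi_1A_{\Z[1/2]}=\{\pm1\}\times2^{\Z_2}\longrightarrow\pi_1A_\R=\{\pm1\}
\]
is the sign map. So $\pi_1J$ surjects onto $2^{\Z_2}$, which the valuation maps isomorphically onto $\pi_1D=\Z_2$. As $\pi_1J\cong\Z_2$, this surjection is an isomorphism, and the claim follows. It identifies $J\to D$ with the truncation $J\to\tau_{\le1}J$. By \eqref{eq:inj}, the composite
\begin{equation}\label{eq:residue}
\pi_*J^t\longrightarrow\pi_*N_{\Z[1/2]}^t\longrightarrow\pi_*D^t
\end{equation}
is injective. Its target consists of Tate cohomology groups of $C_2$, so it is an $\FF_2$-vector space.

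Let $G$ be the fibre of $\LL(X_{\Z[1/2]},\cL)\to\LL(X_\R,\cL)$. The natural map $G\to J^t$ is an equivalence modulo $2$ by \eqref{eq:hlp}. Both sides vanish after inverting $2$, the source by Proposition \ref{prop:odd}(b) and the target by the injectivity of \eqref{eq:residue}. So $G\simeq J^t$, and the composite
\[
\pi_{-i}G\longrightarrow W^i(X_{\Z[1/2]},\cL)\longrightarrow\pi_{-i}D^t
\]
is an injection of $\FF_2$-vector spaces. Hence the first arrow has a left inverse for every $i$. The long exact sequence of $G$ therefore breaks into split short exact sequences
\[
0\to\pi_{-i}G\to W^i(X_{\Z[1/2]},\cL)\to W^i(X_\R,\cL)\to0.\qedhere
\]
\end{proof}

\section{Toric varieties and stable rational curves}\label{sec:examples}

\subsection{Toric varieties}

Let $X$ be the smooth complete toric scheme over $\Z$ defined by a fan $\fan$, with character lattice $M$ and primitive ray generators $v_j$, $j\in V$. We identify a cone with its set of rays. Then $\fan$ is the poset of faces, including the empty face, of a simplicial complex $K$ on the vertex set $V$. For $\omega\subset V$, let $K_\omega$ be the full subcomplex on $\omega$ and let $D_\omega=\sum_{j\in\omega}D_j$ be the corresponding sum of toric divisors.

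Lemma \ref{lem:criteria}(b), applied to the torus orbits, shows that $X$ has decomposable diagonal. The rank of $K_0(X)$ is the number of maximal cones. Every line bundle has the form $\cL=\cO(D)$ with $D=\sum c_jD_j$. For $u\in M$ put
\[
\omega(u)=\{j\in V: c_j+\langle u,v_j\rangle\text{ is odd}\}.
\]
This set depends only on the class of $u$ in $M/2M$. Below, $\Sigma K_\omega$ is the unreduced suspension, with $\Sigma\varnothing=S^0$. Accordingly, the reduced cohomology of $\varnothing$ is that of a sphere of dimension $-1$.

\begin{theorem}\label{thm:toric}
There is an equivalence
\[
\LL(X_\R,\cL)\simeq\bigoplus_{u\in M/2M}\Map\big(\Sigma K_{\omega(u)},\LL(\R)\big).
\]
Consequently, the data in Theorem \ref{thm:introA} are determined by
\begin{align*}
W^i(X_\R,\cL)_{(2)}&\cong\bigoplus_{u\in M/2M}\ \bigoplus_{p\equiv i\ (\mathrm{mod}\ 4)}\widetilde H^{p-1}\big(K_{\omega(u)};\Z_{(2)}\big),\\
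W^i(X_\R,\cL)\half&\cong\bigoplus_{u\in M/2M}\widetilde{KO}{}^{\,i-1}\big(K_{\omega(u)}\big)\half.
\end{align*}
\end{theorem}

\begin{proof}
Let $U_\gamma\subset X_\R$ be the affine chart of a cone $\gamma$. These charts form a cover that is closed under intersection. So $\LL(X_\R,\cL)$ is the limit of the diagram $E\colon\gamma\mapsto\LL(U_\gamma,\cL)$ on $\fan^{op}$.

Fix representatives $u$ of $M/2M$ and write $D+\operatorname{div}\chi^u=D_{\omega(u)}+2D'_u$. The formula $(s,s')\mapsto\chi^uss'$ defines a symmetric $\cL$-valued form on $\cO(D_u')$, which is non-degenerate away from $D_{\omega(u)}$. This form gives a map
\[
\LL(\R)\to\LL(X_\R\smallsetminus D_{\omega(u)},\cL).
\]
Let $\fan_u$ be the set of cones disjoint from $\omega(u)$. It is closed under taking faces, and $U_\gamma$ misses $D_{\omega(u)}$ exactly when $\gamma\in\fan_u$. Let $E_u$ be the left Kan extension to $\fan^{op}$ of the constant diagram $\LL(\R)$ on $\fan_u^{op}$. Its value is $\LL(\R)$ on $\fan_u$ and zero elsewhere. By adjunction, the form gives a map $E_u\to E$.

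We claim that $\bigoplus_uE_u\to E$ is an equivalence. Fix $\gamma$ and choose $w\in M$ with $D=\operatorname{div}\chi^w$ on $U_\gamma$. Since the fan is smooth, $U_\gamma$ is the product of an affine space and the torus with character lattice $\gamma^\perp\subset M$. Moreover, $\gamma\in\fan_u$ exactly when the class of $u+w$ lies in the subgroup $\gamma^\perp/2\gamma^\perp$ of $M/2M$. For such $u$, trivialise $\cL$ and $\cO(D_u')$ on $U_\gamma$ by characters, using $\chi^{-w}$ for $\cL$. The form becomes $\langle\chi^{u'}\rangle$, where $u'\in\gamma^\perp$ is congruent to $u+w$ modulo $2M$. Each class in $\gamma^\perp/2\gamma^\perp$ arises exactly once in this way. By (H3), these forms are a basis of $\LL(U_\gamma)$ over $\LL(\R)$, which proves the claim.

The diagram $E_u$ is the fibre of the map from the constant diagram $\LL(\R)$ to the right Kan extension of its restriction to $(\fan\smallsetminus\fan_u)^{op}$. Hence
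\[
\lim E_u\simeq\fib\Big(\Map\big(|\fan|_+,\LL(\R)\big)\to\Map\big(|\fan\smallsetminus\fan_u|_+,\LL(\R)\big)\Big),
\]
where $|\cdot|$ denotes the nerve. The poset $\fan$ has a least element, so its nerve is contractible. The map $\gamma\mapsto\gamma\cap\omega(u)$ is a deformation retraction of $\fan\smallsetminus\fan_u$ onto the poset of non-empty faces of $K_{\omega(u)}$. This proves the first formula.

The other two follow because $\LL(\R)_{(2)}\simeq\bigoplus_{j\in\Z}\Sigma^{4j}H\Z_{(2)}$ \cite{TW79} and $\LL(\R)\half\simeq KO\half$.
\end{proof}

\begin{corollary}\label{cor:realise}
Let $G^0,\dots,G^3$ be finitely generated abelian groups. There are a smooth projective toric scheme $X$ over $\Z$ with a full exceptional collection and a line bundle $\cL$ on $X$ such that $G^i$ is a direct summand of $W^i(X_\R,\cL)$ for each $i$.
\end{corollary}

\begin{proof}
Let $Y$ be a finite simplicial complex that is a wedge of spheres and Moore spaces, one for each cyclic summand of the groups $G^i$. Since $\pi_*\LL(\R)=\Z[\xi^{\pm1}]$, we can choose their dimensions so that $\pi_{-i}\Map(\Sigma Y,\LL(\R))\cong G^i$. Embed $Y$ in the boundary of an $n$-simplex.

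Let $X$ be the permutohedral variety, obtained from $\PP^n$ by blowing up the proper transforms of all coordinate subspaces in order of increasing dimension. It has a full exceptional collection by Orlov's blow-up formula. Its complex $K$ is the barycentric subdivision of the boundary of the $n$-simplex. So the barycentric subdivision of $Y$ is a full subcomplex $K_\omega$. Take $\cL=\cO(D_\omega)$ and use the summand $u=0$ in Theorem \ref{thm:toric}.
\end{proof}

\subsection{The moduli space $\Mbar$}

The strata of $\Mbar$ are products of spaces $M_{0,m}$, which are open subschemes of affine spaces over $\Z$. So Lemma \ref{lem:criteria}(b) applies.

\begin{corollary}\label{cor:M0n}
Let $n\ge3$ and define integers $\beta_p$ by
\[
\sum_p\beta_px^p=\prod_{0\le j<(n-3)/2}\big(1+(n-3-2j)^2x\big).
\]
For every $\Z\half$-scheme $S$ we have
\[
\GW^{[r]}(\Mbar\times S)\simeq\K(S)^{\oplus a}\oplus\bigoplus_p\GW^{[r-p]}(S)^{\oplus\beta_p},\qquad
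a=\tfrac12\Big(\rk K_0(\Mbar)-\sum_p\beta_p\Big).
\]
\end{corollary}

\begin{proof}
Put $X=\Mbar$. We use three known facts. First, the ring $\CH^*=\CH^*(X_\C)$ is torsion-free and generated by divisors \cite{Kee92}. Second, there is a ring isomorphism $\CH^*/2\cong H^*(X(\R);\FF_2)$, and the rational Betti numbers of $X(\R)$ are the $\beta_p$ \cite{EHKR10}. Third, all torsion in $H^*(X(\R);\Z)$ is killed by $2$ \cite{EHKR10,Rai10}.

By the third fact, the Atiyah--Hirzebruch spectral sequence for $KO\half$ has a torsion-free second page. It therefore degenerates, and by Proposition \ref{prop:mult} there are no odd cells. It remains to show that $t=0$.

Filter $\Lambda=K_0(X_\C)$ by codimension of support. By the first fact, the associated graded ring is $\CH^*$. If $y=1-[\mathcal N]$ for a line bundle $\mathcal N$, then the dual of $y$ is $-y-y^2-\cdots$. So the dual of a product $y_1\cdots y_p$ of such classes is
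\[
(-1)^py_1\cdots y_p\,(1+y_1+\dots+y_p)
\]
modulo codimension $p+2$. Hence the spectral sequence of the filtration, which converges to $\hH^0(\Lambda)\oplus\hH^1(\Lambda)$, has first page $\CH^*/2$. Its first differential is the derivation that squares divisor classes. Under the ring isomorphism above, this derivation is the Bockstein $Sq^1$. By the third fact, the homology of $Sq^1$ has dimension $\sum\beta_p$. Proposition \ref{prop:mult} now gives $\sum\beta_p+2t\le\sum\beta_p$, so $t=0$.
\end{proof}

\appendix

\section{Comparison with earlier computations}\label{app:compare}

\subsection{Projective spaces}
For $X=\PP^n$ the complex $K$ is the boundary of an $n$-simplex, and $K_\omega$ is contractible unless $\omega$ is empty or equal to $V$. Let $\cL=\cO(c)$. Theorem \ref{thm:toric} gives a summand $\GW^{[r]}(S)$ if $c$ is even, and a summand $\GW^{[r-n]}(S)$ if $c\equiv n+1\pmod 2$. All other summands are copies of $\K(S)$. This is the formula of \cite{KSW21,Roh22}.

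\subsection{Grassmannians}
Let $X$ be the Grassmannian of $d$-planes in $n$-space. By \cite{BC12}, $W^*(X_\R,\cL)$ is free. It has a basis indexed by a set $\mathcal E(\cL)$ of even Young diagrams, the diagram $\lambda$ having degree $|\lambda|$. Theorem \ref{thm:introA} gives
\[
\GW^{[r]}(X_S,\cL)\simeq\K(S)^{\oplus\frac12\left(\binom nd-|\mathcal E(\cL)|\right)}\oplus\bigoplus_{\lambda\in\mathcal E(\cL)}\GW^{[r-|\lambda|]}(S).
\]
This agrees with \cite{HX23} for regular $S$ and with \cite[Appendix B]{SX25} for divisorial $S$ of characteristic zero. Those papers also describe the summands geometrically, whereas our equivalence depends on a choice of generators.

\subsection{Cellular varieties over algebraically closed fields}
Over an algebraically closed field, Proposition \ref{prop:mult} shows that $W^i(X,\cL)\oplus W^{i+2}(X,\cL)$ and $\hH^i(K_0(X))$ are isomorphic $\FF_2$-vector spaces. For cellular $X$ this is the result of \cite{Zib14}.

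\subsection{An example over $\Z\half$}\label{app:example}
Theorem \ref{thm:introA} fails for schemes with a full exceptional collection over $\Z\half$. Let $Y=\PP^2_{\Z[1/2]}$, and let $Z\subset Y$ be the union of two disjoint sections. Since $\cO(-1)$ has no cohomology, $\Ext^1(\mathcal I_Z(1),\cO)$ is free of rank two, with one coordinate for each section. By Serre's construction, a pair of units defines a vector bundle $E$ of rank two with determinant $\cO(1)$ and a section vanishing exactly on $Z$.

The Euler class of $E$ lies in $W^2(Y,\cO(1))\cong W(\Z\half)$. It is the sum of two forms of rank one, and scaling one coordinate by a unit scales the corresponding form by that unit. So we can arrange that the Euler class is $\langle1,-2\rangle$.

The scheme $X=\PP(E)$ has a full exceptional collection. Let $\cL$ be the pullback of $\cO(1)$ from $Y$. For a field $k$ of characteristic not two, Walter's exact sequence for projective bundles \cite{Wal03} shows that $W^1(X_k,\cL)$ and $W^2(X_k,\cL)$ are the kernel and the cokernel of multiplication by $\langle1,-2\rangle$ on $W(k)$, and that the other two Witt groups vanish. For $k=\R$ both groups are $\Z$. The formula of Corollary \ref{cor:L} would then give $W^2(X_{\FF_3},\cL)\cong W(\FF_3)=\Z/4$. But $\langle1,-2\rangle=2$ in $W(\FF_3)$, so this group is $\Z/2$.

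\end{document}
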